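\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\QH}{\mathrm{QH}^*}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Property $\cO$ for horospherical varieties of Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth projective horospherical varieties of Picard rank one satisfy Property $\cO$ of Galkin, Golyshev and Iritani. It holds for all of them except the varieties of type $(B_n,\omega_{n-1},\omega_n)$ with $n$ odd and $n\ge 11$, for which it fails. This extends the theorem of Li, Mihalcea and Shifler on odd symplectic Grassmannians. The proof writes the quantum cohomology ring as a quotient of that of a flag variety, and uses the convexity of Perron--Frobenius eigenvalues.
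\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Let $X$ be a smooth, complex, projective horospherical variety of Picard rank one. Pasquier \cite{Pa} showed that $X$ is either homogeneous or one of the varieties
\[X^1(n),\quad X^2,\quad X^3(n,k),\quad X^4,\quad X^5\]
recalled in \S\ref{s:prelims}. The variety $X^3(n,k)$ is the odd symplectic Grassmannian $\IG(k,2n+1)$. In this paper we settle Conjecture $\cO$ of Galkin, Golyshev and Iritani \cite[Conj.~3.1.2]{GGI} for every such $X$.

Write $c_1(X)=rh$, where $h$ is the ample generator and $r$ is the Fano index. Let $\hat c_1$ be the operator of quantum multiplication by $c_1(X)$ on $\QH(X)_{|q=1}$, and let $\delta_0$ be its spectral radius. Then $X$ has \emph{Property $\cO$} if:
\begin{enumerate}
\item $\delta_0$ is an eigenvalue of $\hat c_1$ of multiplicity one;
\item every eigenvalue $\delta$ with $|\delta|=\delta_0$ satisfies $\delta^r=\delta_0^r$.
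\end{enumerate}

Conjecture $\cO$ predicted this property, which underlies Gamma Conjecture I, for all Fano manifolds. Cheong and Li \cite{CL} proved it for the homogeneous spaces $G/P$, and Li, Mihalcea and Shifler \cite{LMS} for $\IG(k,2n+1)$. Using the quantum Chevalley formulas of Gonzales, Pech, Perrin and Samokhin \cite{GPPS}, Bones, Fowler, Schneider and Shifler \cite{BFSS} added the three varieties $X^1(3)$, $X^2$ and $X^5$. These papers leave out the series $X^1(n)$, $n\ge4$, and the $F_4$-variety $X^4$. In the other direction, Galkin, Hu, Iritani, Ke, Li and Su \cite{GHIKLS} found toric counterexamples of Picard rank two, whose behaviour depends on the parity of the dimension.

Our result, Theorem \ref{mainthm}, is that \emph{$X$ has Property $\cO$ if and only if it is not one of the varieties $X^1(n)$ with $n$ odd and $n\ge 11$}. The smallest exception has dimension $77$ and index $13$.

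The proofs in \cite{CL,LMS,BFSS} apply the Perron--Frobenius theorem to a nonnegative matrix of $\hat c_1$, following a remark of Ono recorded in \cite{GGI}. Such a matrix cannot exist for the exceptional varieties. We instead identify $\QH(X)$ with a quotient of $\QH(E)$, where $E$ is a flag variety of Picard rank two, and apply Perron--Frobenius theory to $E$ with varying quantum parameters. This produces a distinguished positive eigenvalue of $\hat c_1$. A convexity argument shows that any competing eigenvalue comes from a point where one quantum parameter of $E$ is very small. For $\IG(k,2n+1)$ there is no competitor, which gives a new proof of the theorem of \cite{LMS}. For $X^1(n)$ and $X^4$ we study the competitors through explicit relations in $\QH(E)$.

\section{Preliminaries}\label{s:prelims}

We recall the geometry of the non-homogeneous varieties from \cite{Pa} and \cite[\S1]{GPPS}. Each is attached to a simple group $G$ and two fundamental weights, with representations $V_Y,V_Z$ and highest weight vectors $v_Y,v_Z$:
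\[X=\overline{G\cdot[v_Y+v_Z]}\subset\PP(V_Y\oplus V_Z).\]
The closed $G$-orbits are $Y\subset\PP(V_Y)$ and $Z\subset \PP(V_Z)$. Denote their Fano indices by $r_Y,r_Z$, and put $m_1=\codim Z$, $m_2=\codim Y$. Then $r=m_1+m_2$, and the list is as follows.
\[
\begin{array}{l|l|cccc}
 &\text{type}&m_1&m_2&r_Y&r_Z\\ \hline
X^1(n),\ n\ge3&(B_n,\omega_{n-1},\omega_n)&n&2&n+1&2n\\
X^2&(B_3,\omega_1,\omega_3)&3&4&5&6\\
X^3(n,k),\ 2\le k\le n&(C_n,\omega_k,\omega_{k-1})&2(n+1-k)&k&2n+1-k&2n+2-k\\
X^4&(F_4,\omega_2,\omega_3)&3&3&5&7\\
X^5&(G_2,\omega_1,\omega_2)&2&2&3&5
\end{array}
\]
The torus $T=\C^*$ acts on $X$ by scaling $V_Y$. It acts freely on $X\setminus(Y\cup Z)$, and the quotient is the flag variety $E=G/(P_Y\cap P_Z)$. The projections $\pi_Y:E\to Y$ and $\pi_Z:E\to Z$ have fibres $\PP^{m_2-1}$ and $\PP^{m_1-1}$. Let $y,z\in H^2(E)$ be the pullbacks of the hyperplane classes of $Y,Z$. Then $c_1(E)=m_1y+m_2z$.

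\subsection{The quantum cohomology ring}
Cohomology has complex coefficients and is graded by complex codimension. Products are quantum products unless written with $\cup$. Let $\sigma_w=[E_w]$ be the Schubert classes of $E$, and let $q_1,q_2$ be the quantum parameters dual to $y,z$, so that $\deg q_i=m_i$. We call the elements $q_1^aq_2^b\sigma_w$ \emph{monomials}. They form a basis of $\QH(E)$ with nonnegative structure constants.

We use two standard facts about curves in the fibres of $\pi_Y$ or $\pi_Z$. Their three-point invariants vanish if one insertion is pulled back from the base, and their contribution to the coefficient of the class $1$ can be computed in a fibre. In particular $q_1$ occurs in $y^{m_1}$, and $q_2$ in $z^{m_2}$, with coefficient one.

The next statement is an instance of the relation between equivariant quantum cohomology and reduction studied in \cite{Wo,PT,Ir}.

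\begin{prop}\label{prop:iso}
There is an isomorphism of graded rings $\QH(X)\simeq\QH(E)/(y-z)$ which sends $h$ to $y$ and $q$ to $q_1q_2$.
\end{prop}

\begin{proof}
We use Woodward's theorem \cite[Part I, Thm.~1.3]{Wo}. Let a torus $T$ act on a smooth polarized projective variety $X$, freely on the semistable locus, with quotient $E$. Counting affine gauged maps defines a class $\mathcal K^0\in\QH(E)$ and a map $\mathcal K^1:\mathrm{QH}^*_T(X)\to\QH(E)$, linear over the Novikov ring of $H_2^T(X)$, which deforms the surjective restriction map $H_T^*(X)\to H^*(E)$. If $\mathcal K^0=0$, then $\mathcal K^1$ is a homomorphism of small quantum cohomology rings.

Here the unstable locus $Y\cup Z$ has codimension at least two, so $H^2_T(X)=H^2(E)$. The classes $y,z$ are two linearizations of $\cO_X(1)$, and $y-z$ is the equivariant parameter. The coordinates on $V_Y$ and on $V_Z$ are invariant sections which generate these two bundles on the semistable locus. Hence an affine gauged map has degrees $a,b\ge0$ on $y,z$. A nonzero class $(a,b)$ contributes to $\mathcal K^0$ in degree $1-m_1a-m_2b<0$. So $\mathcal K^0=0$, and $\mathcal K^1$ is a graded homomorphism with $\mathcal K^1(q)=q_1q_2$.

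Exactly one line through a general point of $X$ meets both $Y$ and $Z$. As $Y\cap Z=\emptyset$ and $m_1+m_2=r$, the product $[Y]\star[Z]$ is a nonzero multiple of $q$. Thus $\mathcal K^1[Y]$ and $\mathcal K^1[Z]$ lie in the ideal $(q_1,q_2)$, and their product is a nonzero multiple of $q_1q_2$. Their components in $\C q_1\oplus\C q_2$ therefore span this space, and $\mathcal K^1$ is surjective by the graded Nakayama lemma.

The Poincar\'e polynomials satisfy $P_X=P_Y+t^{m_1}P_Z$ and $(1-t)P_E=(1-t^{m_2})P_Y=(1-t^{m_1})P_Z$. So the two rings have the same Hilbert series, and $\mathcal K^1$ is bijective. Now set the equivariant parameter to zero.
\end{proof}

\begin{defn}
An \emph{eigenpoint} is an algebra homomorphism $\varphi:\QH(X)\to\C$ with $\varphi(q)\ne0$, taken up to the rescaling given by the grading. It is \emph{simple} if $\operatorname{Spec}\QH(X)$ is reduced there. We put $\kappa(\varphi)=\varphi(h)^r/\varphi(q)$.
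\end{defn}

When the eigenpoint is understood, we write $h,q_1,q_2,\dots$ for the values of these elements. An eigenpoint with $\kappa\neq0$ meets $\{q=1\}$ in $r$ points, at which $h$ runs over the $r$-th roots of $\kappa$. Therefore:
\begin{equation}\label{E:criterion}
\parbox{0.82\textwidth}{Property $\cO$ holds if and only if $|\kappa|$ attains its maximum at a unique eigenpoint, and this eigenpoint is simple and has $\kappa>0$.}
\end{equation}

We also need two filtrations, of the kind introduced by Leung and Li \cite{LL}. The \emph{$Y$-weight} and the \emph{$Z$-weight} of a monomial $M=q_1^aq_2^b\sigma_w$ are
\[\deg M-\codim\pi_Y(E_w)-r_Ya\quad\text{and}\quad\deg M-\codim\pi_Z(E_w)-r_Zb.\]
The weight of an element is the largest weight of its monomials, and is at most its degree. A Schubert class has $Y$-weight $\ge0$, with equality exactly when it is pulled back from $Y$. The same holds for $Z$.

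\begin{lemma}\label{lem:weight}
(a) The weight of a product is at most the sum of the weights of the factors.

(b) For $X^1(n)$ and $X^4$, a homogeneous element of positive degree whose two weights are both $\le0$ is zero.
\end{lemma}

\begin{proof}
(a) Suppose that $q_1^aq_2^b\sigma_w$ occurs in $\sigma_u\sigma_v$. Then some stable map of degree $a$ to $Y$ meets general translates of the images of $E_u$, $E_v$ and the Schubert variety dual to $E_w$. The last image has dimension $\codim\pi_Y(E_w)$. Since $\dim\overline M_{0,3}(Y,a)=\dim Y+r_Ya$, Kleiman transversality gives
\[\codim\pi_Y(E_u)+\codim\pi_Y(E_v)\le\codim\pi_Y(E_w)+r_Ya.\]
This is the claim for $Y$, and $Z$ is treated in the same way.

(b) For $X^1(n)$ the parameters $q_1,q_2$ have $Y$-weights $-1,2$ and $Z$-weights $n,2-2n$. For $X^4$ they have $Y$-weights $-2,3$ and $Z$-weights $3,-4$. In both cases a monomial with two nonpositive weights has $a=b=0$. It is then pulled back from both $Y$ and $Z$, so it equals $1$.
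\end{proof}

\subsection{The positive eigenpoint}
Put $p=(r-r_Y)/(m_2r_Y)$, which is positive by the table. The following theorem is our main tool.

\begin{thm}\label{thm:positive}
There is a simple eigenpoint $\psi$ which is positive on all monomials and has the following property. Let $\varphi\ne\psi$ be an eigenpoint with $|\kappa(\varphi)|\ge\kappa(\psi)$. Then $r_Z>r$, and
\[\frac{|\varphi(q_2)|}{|\varphi(h)|^{m_2}}\le e^{-\Delta}\frac{\psi(q_2)}{\psi(h)^{m_2}}\le e^{-\Delta}\]
for every $\Delta\in(0,2m_1]$ such that
\begin{equation}\label{E:Delta}
(1-m_1p)e^{p\Delta}+rp\,e^{-\Delta/m_2}-1-m_2p<0.
\end{equation}
\end{thm}

\begin{proof}
Specialize $(q_1,q_2)=(e^t,e^{-t})$ with $t$ real. The matrix of $c_1(E)\star$ in the Schubert basis is nonnegative and irreducible \cite{CL}. Its left Perron--Frobenius eigenvector is unique up to scale, so it defines a homomorphism $\psi_t:\QH(E)\to\C$ which is positive on monomials and analytic in $t$. If $\alpha$ is a nonnegative combination of monomials, then $\psi_t(\alpha)$ is the spectral radius of $\alpha\star$. Comparing matrices entrywise, we get
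\begin{equation}\label{E:dominate}
|\varphi(\alpha)|\le\psi_t(\alpha)
\end{equation}
for every homomorphism $\varphi$ with $|\varphi(q_1)|=e^t$ and $|\varphi(q_2)|=e^{-t}$.

Put $\rho_1(t)=\psi_t(y)$ and $\rho_2(t)=\psi_t(z)$. By Kingman's theorem \cite{Ki}, the spectral radius of a matrix whose entries are zero or log-convex in $t$ is log-convex. So $\rho_1,\rho_2$ are log-convex. We claim that
\begin{equation}\label{E:slopes}
(\log\rho_1)'\ge p,\qquad(\log\rho_2)'\le\frac{r_Z-r}{m_1r_Z},\qquad m_1\rho_1'+m_2\rho_2'=\rho_1-\rho_2.
\end{equation}
To a monomial $M$ of degree $d$ and $Y$-weight $j$, attach the number $\|M\|=\exp\big(t(p(d-j)-j/m_2)\big)$. Then $\|q_1^aq_2^b\sigma_w\|=e^{(a-b)t}\|\sigma_w\|$. If $t\le0$ and $M$ occurs in $y\sigma_u$, then $\|M\|\le e^{pt}\|\sigma_u\|$ by Lemma \ref{lem:weight}(a). Hence $\rho_1=O(e^{pt})$ as $t\to-\infty$, and convexity gives the first inequality. The second follows by exchanging $Y$ and $Z$. Finally, if $\mu$ is the grading operator on $H^*(E)$, the divisor axiom gives
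\[\tfrac{d}{dt}(c_1(E)\star)=(y-z)\star-[\mu,(y-z)\star].\]
Pairing with the left and right Perron--Frobenius eigenvectors kills the commutator and gives the equality in \eqref{E:slopes}.

Since $\rho_1^{m_1}\ge e^t$ and $\rho_2^{m_2}\ge e^{-t}$, the function $m_1\rho_1+m_2\rho_2$ has a minimum at some $t_0$. By \eqref{E:slopes}, $\rho_1(t_0)=\rho_2(t_0)=:h_0$ and $\rho_1'(t_0)>0>\rho_2'(t_0)$. So $\psi=\psi_{t_0}$ is an eigenpoint, with $\psi(q_2)\le h_0^{m_2}$. The Perron--Frobenius eigenvalue is simple, so $\operatorname{Spec}\QH(E)$ is \'etale over the $(q_1,q_2)$-plane at $\psi$. As $\rho_1-\rho_2$ has a simple zero at $t_0$, the eigenpoint $\psi$ is simple.

Now scale $\varphi$ so that $\varphi(q)=1$, and let $e^t=|\varphi(q_1)|$. By \eqref{E:dominate},
\[h_0\le|\varphi(h)|\le\min(\rho_1(t),\rho_2(t)).\]
Since $\rho_1$ is strictly increasing, $t\ge t_0$. Suppose $t=t_0$, and rescale $\varphi$ by a number of modulus one so that $\varphi(h)=h_0$. Then $\varphi$ and $\psi$ agree on all powers of $c_1(E)$. By \eqref{E:dominate} they agree on every monomial occurring in such a power. These include $q_1$, $q_2$ and all $\sigma_w$, so $\varphi=\psi$. Hence $t>t_0$. If $r_Z\le r$, then $\rho_2(t)<h_0$ by \eqref{E:slopes}, which is impossible. Thus $r_Z>r$.

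It remains to show that $t>t_0+\Delta$. By convexity it suffices to prove $\rho_2(t_0+\Delta)<h_0$. Write $\rho_1(t_0+\Delta)=h_0e^{s\Delta}$. Then $s\ge p$, and $\rho_1(t_0+v)\le h_0e^{sv}$ for $0\le v\le\Delta$. Integrating the equality in \eqref{E:slopes},
\begin{align*}
m_2\rho_2(t_0+\Delta)&=rh_0e^{-\Delta/m_2}-m_1\rho_1(t_0+\Delta)+\frac r{m_2}\int_0^\Delta e^{(v-\Delta)/m_2}\rho_1(t_0+v)\,dv\\
&\le m_2h_0\,\frac{(1-m_1s)e^{s\Delta}+rs\,e^{-\Delta/m_2}}{1+m_2s}.
\end{align*}
As $\Delta\le2m_1$, the left side of \eqref{E:Delta} is a concave function of $p\ge0$, and it vanishes at $0$. It is negative at $p$, hence at $s$. So the last fraction is less than one.
\end{proof}

\section{Conjecture $\cO$ for horospherical varieties of Picard rank one}

This section is devoted to the classification.

\begin{thm}\label{mainthm}
Let $X$ be a smooth projective horospherical variety of Picard rank one. Then $X$ satisfies Property $\cO$ if and only if $X$ is not $X^1(n)$ with $n$ odd and $n\ge11$.

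For $X^1(n)$ with $n\ge11$, the eigenvalues of $\hat c_1$ of modulus $\delta_0$ are the $(n+2)$-th roots of $(-1)^n\delta_0^{n+2}$, each with multiplicity one. Moreover $\delta_0\sim n^3/\pi^2$ as $n\to\infty$.
\end{thm}

\subsection{Type $B_n$}
Let $X=X^1(n)$. Then $E$ parametrizes isotropic flags $U_{n-1}\subset U_n$ in the quadratic space $\C^{2n+1}$, with $y=c_1(U_{n-1}^*)$ and $2z=c_1(U_n^*)$. Put
\[x=2z-y,\qquad P(t)=\sum_ic_i(U_{n-1}^*)t^{n-1-i},\qquad F(t)=\sum_ic_i(U_n^*)t^{n-i}.\]

\begin{lemma}\label{lem:Brel}
We have $F(t)=(t+x)P(t)+q_1$. The ring $\QH(E)$ is generated by $x,q_1,q_2$ and the coefficients of $P$, with relations
\begin{equation}\label{E:Brel}
F(t)F(-t)-4q_2P(t)P(-t)=(-t^2)^n.
\end{equation}
\end{lemma}

\begin{proof}
Only fibre classes contribute to products of degree at most $n$. This gives the formula for $F$, and shows that $x^2-4q_2=x\cup x$. The class $x\cup x=2c_2(U_{n-1}^*)-y\cup y$ is pulled back from $Y$.

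The left side of \eqref{E:Brel} has $Z$-weight $\le0$, because $F$ is pulled back from $Z$ and the coefficients of $P$ have degree at most $n-1$. It also equals
\[(x^2-4q_2-t^2)P(t)P(-t)+q_1\big((x+t)P(t)+(x-t)P(-t)\big)+q_1^2,\]
which has $Y$-weight $\le0$. So Lemma \ref{lem:weight}(b) gives \eqref{E:Brel}. At $q_1=q_2=0$ this is Borel's presentation of $H^*(E)$, hence it is a presentation of $\QH(E)$ \cite{ST}.
\end{proof}

In $\QH(X)$ we have $x=y=h$. At an eigenpoint put $w^2=h^2-4q_2$, $c=4q_1^2q_2$, and
\[A(t)=(t^2-w^2)P(t)+q_1(t-h)=\prod_{i=0}^n(t+\xi_i).\]
Then $\kappa=4q_1h^{n+2}/c$, and \eqref{E:Brel} gives
\begin{equation}\label{E:A}
A(t)A(-t)=(w^2-t^2)(-t^2)^n+c,\qquad A(\pm w)=q_1(\pm w-h),\qquad\sum_i\xi_i=h.
\end{equation}
Conversely, when $wc\ne0$, one recovers $P$, $q_2$ and \eqref{E:Brel} from \eqref{E:A}. So \eqref{E:A} describes the eigenpoints with $w\ne0$, together with their scheme structure.

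Here $p=1/(2n+2)$, and \eqref{E:Delta} reads $e^{\Delta/(2n+2)}+e^{-\Delta/2}<2$. It holds for $\Delta=(n+1)\log3.6\le 2n$. We call an eigenpoint \emph{remote} if
\[|q_2|\le3.6^{-(n+1)}|h|^2.\]
By Theorem \ref{thm:positive}, every eigenpoint other than $\psi$ is remote or has $|\kappa|<\kappa(\psi)$. Put $S_n=1/\sin(\pi/2n)$. We first estimate $\kappa(\psi)$.

\begin{lemma}\label{lem:psi}
We have $\kappa(\psi)\le4S_{n+1}^{n+1}$. For $n=8,9,10$, the number $\kappa(\psi)$ exceeds $10^7$, $3\cdot10^8$, $7\cdot10^9$ respectively.
\end{lemma}

\begin{proof}
At $\psi$ we have $P(0)\ge0$ and $(hP(0)+q_1)^2=4q_2P(0)^2$. Hence $4q_2>h^2$, and $w^2=-\theta^2$ with $\theta>0$. Scale so that $c=1$. Then $q=\sqrt{q_2}/2>h/4$, so $\kappa(\psi)\le4h^{n+1}$.

The numbers $\pm\xi_i$ are the roots of $\xi^{2n+2}+\theta^2\xi^{2n}-(-1)^n$. Choose $0<\beta\le1\le\alpha$ with $\alpha\beta^{2n+1}=1$ and $\alpha(\alpha-\beta)=\theta^2$. Let $\Pi$ be a signed cyclic permutation matrix of size $2n+2$, with $\Pi_{12}=1$ and $\Pi^{2n+2}=(-1)^n$. Then the $\pm\xi_i$ are the eigenvalues of $\beta\Pi+(\alpha-\beta)(e_{12}-e_{21})$, where $e_{ij}$ are the matrix units. By Schur triangularization, $2\sum|\re\xi_i|$ is at most the trace norm of the symmetric part $\beta(\Pi+\Pi^t)/2$, which is at most $2S_{n+1}$. So $h\le S_{n+1}$.

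For the lower bounds it suffices to construct a non-remote eigenpoint with large $\kappa$. Take $c=1$ and $w=i\theta$ with $0\le\theta\le\theta_1<1$. The polynomial $(w^2-t^2)(-t^2)^n+1$ has no root on the imaginary axis. Let $A$ be its real factor with all $\re\xi_j>0$, and put $h=\sum\xi_j$. Since $\int_0^\infty\log|1+\xi^2/s^2|\,ds=\pi\re\xi$,
\[h=\frac1\pi\int_0^\infty\Big(\log(1+s^{-2n-2})+\log\Big(1-\frac{\theta^2s^{2n}}{1+s^{2n+2}}\Big)\Big)ds.\]
Using $\log(1-\theta^2u)\ge u\log(1-\theta^2)$ for $0\le u\le1$, we obtain
\[S_{n+1}\Big(1+\frac{\log(1-\theta_1^2)}{2n+2}\Big)\le h\le S_{n+1}.\]
We choose $\theta_1$ and $R$ as follows; in each case $R^{2n}(R^2-\theta_1^2)>1$.
\[
\begin{array}{c|cccc}
n&\theta_1&R&h\ge&(h/R)\arctan(\theta_1/R)\ge\\ \hline
8&0.7&1.035&5.543&3.18\\
9&0.7&1.035&6.177&3.54\\
10&0.5&1.013&6.934&3.13
\end{array}
\]
The equation $|\xi_j|^{2n}|\xi_j^2+\theta^2|=1$ gives $\theta<|\xi_j|\le R$. For such $\xi$, concavity of $\arctan$ gives
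\[\arg(\xi+i\theta)+\arg(\bar\xi+i\theta)=\arctan\frac{2\theta\re\xi}{|\xi|^2-\theta^2}\ge\frac{2\re\xi}{R}\arctan\frac\theta R.\]
So the continuous function $\sum_j\arg(\xi_j+i\theta)+\arctan(\theta/h)$ is at least $3.13+0.07>\pi$ at $\theta_1$. It vanishes at $0$, hence equals $\pi$ for some $\theta$. There $A(i\theta)=q_1(i\theta-h)$ with $q_1>0$, and \eqref{E:A} holds. The resulting eigenpoint has $4q_2=h^2+\theta^2$, so it is not remote. It has $\kappa=4h^{n+2}/\sqrt{h^2+\theta^2}$, and the table gives the stated bounds.
\end{proof}

We turn to the remote eigenpoints, scaled so that $w=1$ and $\re h>0$. Put $\eps=0.4^{n+1}$ and $\chi(\xi)=\artanh\xi-\xi$. Let
\[f(v)=v+\frac{v^3}{2n}+\cdots\]
be the odd power series defined by $f=v(1-f^2)^{-1/2n}$. Its coefficients are nonnegative. If $|c|\le\eps$, we define $\tau\ge0$ and $0\le\varrho<\sqrt{0.4}$ by
\[|c|=\tau^{2n}=\varrho^{2n}(1-\varrho^2).\]
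Then $f$ converges for $|v|\le\tau$, and $f(\tau)=\varrho$.

\begin{lemma}\label{lem:remote}
A remote eigenpoint has $|c|\le\eps$ and $|h-1|\le0.6\eps$. After reordering, $\xi_0=-\sqrt{u_0}$ with $|u_0-1|\le2\eps$, and $\xi_i=f(v_i)$ for $i\ge1$, where $\pm v_1,\dots,\pm v_n$ are the roots of $v^{2n}=(-1)^{n+1}c$. Furthermore
\begin{equation}\label{E:sum}
\Big|\sum_{i\ge1}\xi_i-2\Big|\le3\eps,\qquad q_1=(-1)^n\frac{1+\sqrt{u_0}}{1+h}\prod_{i\ge1}(1-\xi_i).
\end{equation}
For $n\ge5$, both $\log|q_1|$ and $\log|q_1h^{n+2}|$ are within $3n\eps$ of $-2-\re\sum_{i\ge1}\chi(\xi_i)$.
\end{lemma}

\begin{proof}
Put $\vartheta=(h-1)/(h+1)$. Then $|\vartheta|<1$ and $q_2/h^2=\vartheta/(1+\vartheta)^2$. It follows that $|\vartheta|\le3.5^{-(n+1)}$ and $|h-1|\le0.6\eps$. By \eqref{E:A},
\[c=A(1)A(-1)=\vartheta A(-1)^2.\]
The $\xi_i^2$ are the roots of $u^n(u-1)=(-1)^nc$. So they are the eigenvalues of $e_{11}+\gamma\Pi'$, where $\Pi'$ is a cyclic permutation matrix and $|\gamma|^{n+1}=|c|$. The trace norm gives $\sum|\xi_i|^2\le1+(n+1)|\gamma|$. As $\re\sum\xi_i\ge1/2$, we get $\sum|1-\xi_i|^2\le(n+1)(1+|\gamma|)$. The inequality of the means now yields $|\gamma|\le(1+|\gamma|)/3.5$, that is, $|c|\le\eps$.

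By Rouch\'e's theorem one root $u_0$ satisfies $|u_0-1|\le2|c|$. The other $n$ roots are the numbers $f(v_i)^2$. If $\xi_0=+\sqrt{u_0}$, then $|A(-1)|\le2|c|(1+\varrho)^n$, and $1\le4|c\vartheta|(1+\varrho)^{2n}<1$. Hence $\xi_0=-\sqrt{u_0}$, and \eqref{E:sum} follows from \eqref{E:A}.

Finally $\prod_{i\ge1}(1-\xi_i^2)=u_0^n$, so that
\[\prod_{i\ge1}|1-\xi_i|=|u_0|^{n/2}\exp\Big(-\re\sum_{i\ge1}\artanh\xi_i\Big).\]
Substituting this in \eqref{E:sum} gives the last assertion.
\end{proof}

The function $\tau^{2n}e^{-2n\chi(\varrho)}$ increases with $\varrho$ on $(0,\sqrt{0.4})$, as one sees by taking the logarithmic derivative. For $n\ge5$ the lemma gives
\begin{equation}\label{E:bounds}
|q_2|\ge\tfrac14\tau^{2n}e^{4-2n\chi(\varrho)-6n\eps},\qquad|\kappa|\le4\tau^{-2n}e^{-2+n\chi(\varrho)+3n\eps}.
\end{equation}
The first bound increases with $\varrho$ and the second decreases.

\begin{lemma}\label{lem:small}
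There is no remote eigenpoint for $n\le7$. For $n=8,9$, every remote eigenpoint has $|\kappa|<\kappa(\psi)$.
\end{lemma}

\begin{proof}
Put $\ell=-\log(1-\varrho^2)$. We have $|\sum v_i|\le S_n\tau$ and $|\xi_i-v_i|\le\varrho-\tau\le\varrho\ell/2n$. Since $n/2\le S_n\le n$, \eqref{E:sum} gives
\[2-3\eps\le S_n\tau+n(\varrho-\tau)\le\varrho(S_n+\ell/4).\]
For $n=3,4$ this contradicts $\varrho^2<0.4$. For $n=5,6,7,8,9$ it forces
\[\varrho>0.59,\ 0.5,\ 0.43,\ 0.38,\ 0.34\]
respectively. For $n=5,6,7$, \eqref{E:bounds} then gives $|q_2|>10^{-2},\ 10^{-3},\ 5\cdot10^{-5}$, so the eigenpoint is not remote. For $n=8,9$ it gives $|\kappa|<5\cdot10^6,\ 2\cdot10^8$, and we apply Lemma \ref{lem:psi}.
\end{proof}

\begin{prop}\label{prop:large}
Let $n\ge10$, and put $v_0=2/S_n$ and $K_n=4e^{-2}v_0^{-2n}$. Among the remote eigenpoints there is a unique one, $\varphi_*$, with maximal $|\kappa|$. It is simple, $\kappa(\varphi_*)$ is real of sign $(-1)^n$, and
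\begin{equation}\label{E:star}
\big|\log|\kappa(\varphi_*)|-\log K_n\big|\le1.1\,nv_0^3.
\end{equation}
We have $|\kappa(\varphi_*)|<\kappa(\psi)$ if $n=10$, and $|\kappa(\varphi_*)|>\kappa(\psi)$ if $n\ge11$.
\end{prop}

\begin{proof}
We have $v_0<0.313$. Put $\tau_1=v_0(1+v_0^2/2)<1/3$. For $\tau\le\tau_1$ one has $\varrho\le1.007\tau$, and
\begin{equation}\label{E:errors}
n(\varrho-\tau)\le0.64v_0^3,\qquad\chi(\varrho)\le0.43v_0^3,\qquad3\eps\le0.005v_0^3.
\end{equation}

Call $\{v_i\}$ an \emph{arc} if it consists of $n$ consecutive roots. In any case, the roots in the half-plane pointing towards $\sum v_i$ form an arc. If $\{v_i\}$ is not an arc, it is obtained from that one by sign changes which involve an interior element or both ends. These lower the component of the sum in that direction by at least $2\tau\sin(\pi/n)$. If also $\tau\le\tau_1$, then
\[\Big|\sum v_i\Big|\le\tau_1\big(S_n-2\sin(\pi/n)\big)=2\big(1+v_0^2/2\big)\big(1-v_0^2\cos(\pi/2n)\big)\le2-0.97v_0^2.\]
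This contradicts \eqref{E:sum} and \eqref{E:errors}. So a remote eigenpoint with $\tau\le\tau_1$ has
\[v_j=v\,e^{i\pi(2j-n-1)/2n}\quad(1\le j\le n),\qquad c=v^{2n},\]
for a unique $v$ with $|v|\le\tau_1$.

Conversely, for any such $v$ let $u_0$ be the root near $1$ as above, and put
\[A(t)=(t-\sqrt{u_0})\prod_j(t+f(v_j)),\qquad\vartheta=\frac{c}{A(-1)^2},\qquad h=\frac{1+\vartheta}{1-\vartheta},\qquad q_1=-\frac{A(-1)}{1+h}.\]
Since $|A(-1)|\ge1.9\cdot0.66^n$, we have $|\vartheta|\le3.9^{-n}/3.6$. The first two equations of \eqref{E:A} hold. Hence the remote eigenpoints with $\tau\le\tau_1$ are the zeros, with multiplicities, of the holomorphic function
\[\Lambda(v)=\sum_jf(v_j)-\sqrt{u_0}-h.\]
By \eqref{E:errors}, $|\Lambda(v)-(S_nv-2)|\le0.65v_0^3$, whereas $|S_nv-2|\ge v_0^2$ on the circle $|v|=\tau_1$. By Rouch\'e's theorem $\Lambda$ has a single zero $v_*$, and it is simple. It is real by symmetry, and $|v_*/v_0-1|\le0.325v_0^3$.

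Let $\varphi_*$ be the corresponding eigenpoint. It has $c>0$ and $h>0$, and $q_1$ has sign $(-1)^n$ by \eqref{E:sum}. So $\kappa(\varphi_*)$ has sign $(-1)^n$. Lemma \ref{lem:remote} and \eqref{E:errors} give \eqref{E:star}. Every other remote eigenpoint has $\tau>\tau_1$, so by \eqref{E:bounds}
\[|\kappa|\le K_n(1+v_0^2/2)^{-2n}e^{0.44nv_0^3}<K_ne^{-1.1nv_0^3}.\]

Let $n\ge11$. As $v_0\le\pi/n$, \eqref{E:star} gives $|\kappa(\varphi_*)|\ge0.4(n/\pi)^{2n}$. Lemma \ref{lem:psi} gives $\kappa(\psi)\le4(0.64(n+1))^{n+1}$. At $n=11$ the first bound exceeds $3.7\cdot10^{11}$ and the second is below $1.7\cdot10^{11}$. From $n$ to $n+1$ the first is multiplied by at least $0.4(n+1)^2$, and the second by at most $1.74(n+2)$. Thus $|\kappa(\varphi_*)|>\kappa(\psi)$.

Let $n=10$. Here $0.309<v_*<0.316$, and we keep the cubic terms, using $\sum v_j^3=-v_*^3/\sin(3\pi/20)$. Since $f(0.316)<0.317686$,
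\[2-3\eps\le\sum_jf(v_j)\le S_{10}v_*-\frac{v_*^3}{20\sin(3\pi/20)}+10\Big(f(v_*)-v_*-\frac{v_*^3}{20}\Big)\le S_{10}v_*-0.07v_*^3.\]
Hence $v_*>v_0$. In the same way,
\[-\re\sum_j\chi(f(v_j))\le\frac{v_*^3}{3\sin(3\pi/20)}+10\Big(\chi(f(v_*))-\frac{v_*^3}3\Big)\le0.032.\]
As $K_{10}<6.71\cdot10^9$, Lemma \ref{lem:remote} gives $\kappa(\varphi_*)\le K_{10}e^{0.034}<7\cdot10^9<\kappa(\psi)$.
\end{proof}

\subsection{Type $F_4$}
Let $X=X^4$. The notation in this subsection is independent of the previous one. The roots $\alpha_1,\alpha_2$ are long, and $\sigma_{ij\dots}$ is the Schubert class of $s_is_j\cdots$. The classes
\[e=\sigma_{12},\quad f=\sigma_{32},\quad b=\sigma_{132}+\sigma_{232}+\sigma_{432}\]
are pulled back from $Y$, and $s=\sigma_{23}$, $g=\sigma_{43}$, $u=\sigma_{123}$ are pulled back from $Z$. Put $x=2z-y$. The quantum Chevalley formula \cite{FW} gives
\begin{equation}\label{E:chev}
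\begin{gathered}
y^2=e+2f,\qquad yz=s+f,\qquad z^2=s+g,\\
2u=xe+q_1,\qquad q_2=z^3-2yz^2+(y^2+f)z-b.
\end{gathered}
\end{equation}
It also gives $(z-y)g=q_2-\sigma_{432}$ and $y\sigma_{432}=\sigma_{1432}+\sigma_{2432}$, and shows that the last two classes occur in $y^4$ with coefficients $12$ and $8$. Hence $\psi(q_2)=\psi(\sigma_{432})\le\psi(h)^3/8$.

Now $p=1/15$, and $\Delta=5.1$ satisfies \eqref{E:Delta}. By Theorem \ref{thm:positive}, an eigenpoint other than $\psi$ with $|\kappa|\ge\kappa(\psi)$ satisfies
\begin{equation}\label{E:F4remote}
|q_2|\le|h|^3/1300.
\end{equation}

\begin{lemma}\label{lem:Frel}
In $\QH(X)$ we have $e=h^2-2g$ and $q_1=2u-he$. Put
\begin{gather*}
k=3g-h^2,\qquad B=hk+u-4q_2,\qquad H=eB+kq_1,\qquad\gamma_1=hB+ek,\\
\gamma_2=BH+hBek+q_1k(hk+2u)-4q_1q_2e,\qquad\gamma_3=kH^2-q_1Bu^2-4q_1^2q_2u.
\end{gather*}
Then the following elements of $\QH(X)$ vanish:
\begin{gather*}
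Q=(u-hg)^2+g^2(h^2-4g)+2q_2(u-q_2),\\
I=\tfrac14(\gamma_1^2-3\gamma_2),\qquad J=I+\tfrac1{16}(27\gamma_3-9\gamma_1\gamma_2+2\gamma_1^3).
\end{gather*}
\end{lemma}

\begin{proof}
We lift the three elements to $\QH(E)$ and apply Lemma \ref{lem:weight}(b). All identities below follow by substitution from \eqref{E:chev}. First,
\begin{multline*}
(u-zg)^2+g^2(z^2-4g)+q_2(4b+2q_2+q_1+y^3-6yf)\\
=-2b^2+by(6f-y^2)+\tfrac14y^2e^2-4f^3+q_1\big(\tfrac12xe+yz(y-z)-b\big)+\tfrac14q_1^2.
\end{multline*}
The left side has $Z$-weight $\le0$ and the right side has $Y$-weight $\le0$, so both vanish. Setting $y=z$ gives $Q=0$.

Next, in $\QH(E)$ put $k=3g-z^2$ and
\[B=kx+u-4q_2=4b-3yf-\tfrac12ye+\tfrac12q_1,\quad H=eB+kq_1,\quad D=e(3f-y^2)+q_1(y-z).\]
The elements $B,H,D$ have $Y$-weight $\le0$. Let $L$ be multiplication by $t$ modulo $t^3-2zt^2+2st-2u$, written in the basis $1,t,t^2$, and let
\[\Theta=k(L^2-2zL)-uL+4q_2\begin{pmatrix}0&-e&0\\1&y&-e\\0&0&y\end{pmatrix}.\]
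The entries of $\Theta$ have $Z$-weight $\le0$. In the basis $1,t,t^2-yt+e$, the operator $\Theta+ke+yB$ has matrix
\[\begin{pmatrix}yB&H&-q_1(ky+u)\\-B&0&kq_1\\k&-u&D\end{pmatrix}.\]
Its characteristic polynomial is $t^3-\gamma_1t^2+\gamma_2^\circ t-\gamma_3^\circ$, where
\[\gamma_1=yB+D,\quad\gamma_2^\circ=BH+yBD+q_1k(ky+2u),\quad\gamma_3^\circ=DBH+q_1(k^2H-Bu^2).\]
Put
\[\gamma_2=\gamma_2^\circ-4q_1q_2(yz-2f),\qquad\gamma_3=\gamma_3^\circ+4q_1q_2\big((y-z)H-q_1u\big).\]
At $y=z$ the $\gamma_i$ become those of the statement. They have $Y$-weight $\le0$. Indeed $k=2z^2-3yz+3f$, and after substituting for $u$ and $q_2$, the terms in $z^4$ and $z^3$ cancel in both $k^2y+2ku-4q_2(yz-2f)$ and $k^2+4q_2(y-z)$.

The expressions $\gamma_1^2-3\gamma_2^\circ$ and $27\gamma_3^\circ-9\gamma_1\gamma_2^\circ+2\gamma_1^3$ do not change when a scalar is added to the matrix. So they are polynomials in the entries of $\Theta$, and have $Z$-weight $\le0$. Replacing $\gamma_i^\circ$ by $\gamma_i$ changes them by constant multiples of
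\[q_1q_2(yz-2f)\quad\text{and}\quad q_1q_2\big(3(y-z)H-3q_1u+\gamma_1(yz-2f)\big).\]
Modulo elements of $Z$-weight $\le0$ we have $H\equiv u(y^2-2yz)$, $\gamma_1\equiv3uy$ and $yz-2f\equiv-yz$. Modulo $Z$-weight $\le1$ we have $q_1\equiv y^3-4y^2z$. Hence both brackets have $Z$-weight $\le1$, while $q_1q_2$ has $Z$-weight $-1$. So the lifts of $I$ and of $J-I$ have both weights $\le0$, and they vanish.
\end{proof}

\begin{prop}\label{prop:F4}
No eigenpoint of $X^4$ satisfies \eqref{E:F4remote}.
\end{prop}

\begin{proof}
Fix $\eta$ with $|\eta|\le1/1300$. For $h=1$ and $q_2=\eta$, consider $Q=I=0$ as equations in $g,u$, which have degrees $2,3$. Their leading forms $u^2-4g^3$ and $9g^4-12gu^2$ vanish together only at the origin. So there are $6\cdot8/(2\cdot3)=8$ solutions, counted with multiplicity. We locate them and show that $J\ne0$ at each.

Where $gu\ne0$ we may rescale so that $u=2g$. The surface $Q=0$ then has coordinates $(a,N)$, given by
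\[h=m+N,\qquad g=2a^2+2a+1+mN,\qquad u=2g,\qquad q_2=Ng,\]
with $m=2a+2$. In these coordinates
\begin{gather*}
k=2a^2-2a-1+mN-N^2,\qquad e=4a+2+N^2,\\
q_1=-4a+(4a+6)N-mN^2-N^3,\qquad H=g(8a^2-8aN-2N^2-4N^3),\\
B=4a^3+4a^2-2a-(2a^2-2a-3)N-4mN^2-N^3.
\end{gather*}
Expanding $I=\sum I_jN^j$ and $J=\sum J_jN^j$, we find
\begin{align*}
I_0&=1-56a^4+16a^8,\qquad\qquad J_0=-188a^4+544a^8+64a^{12},\\
I_1&=8-32a-192a^2-48a^3+64a^4+32a^5,\\
I_2&=68+352a+392a^2+96a^3-64a^4-96a^5-64a^6,\\
J_1&=-4+16a+96a^2+1320a^3+304a^4-2224a^5-1152a^6-288a^7+384a^8+192a^9,\\
J_2&=-58+16a-2452a^2-3504a^3+1544a^4+3408a^5+1328a^6\\
&\qquad+576a^7-384a^8-576a^9-384a^{10}.
\end{align*}
Each of the annuli
\[\mathcal A_1=\{0.3\le|a|\le0.5\},\qquad\mathcal A_2=\{1.25\le|a|\le1.5\}\]
contains four roots of $I_0$. Put $\nu=|a|/33$ on $\mathcal A_1$ and $\nu=1/70$ on $\mathcal A_2$, and assume $|N|\le\nu$. Then $h\ne0$, and $g\neq0$ because $|2a^2+2a+1|\ge\big|1-2|a|^2\big|/\sqrt2$.

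The condition $q_2=\eta h^3$ reads $N=\eta(4+2h-q_1/g)$. The triangle inequality bounds $|4+2h-q_1/g|$ by $11.5$ for $|a|=0.3$, by $17$ for $|a|=0.5$, and by $18.4$ on $\mathcal A_2$. On $\mathcal A_1$ the bound is convex in $|a|$, so it is less than $1300\nu$ throughout both annuli. By Rouch\'e's theorem the condition has a unique solution $N=N(a)$ with $|N|<\nu$, and it is holomorphic in $a$.

For $|N|=1/2$, apply the triangle inequality to the formulas for $h,g,k,e,q_1,H,B$, and then to those for the $\gamma_i$. This gives $|I|\le1900$ and $|J|\le75000$ if $|a|\le0.5$, and $|I|\le57000$ and $|J|\le1.3\cdot10^7$ if $|a|\le1.5$. By Cauchy's estimates, for $|N|\le\nu$ the terms of order at least three contribute at most these numbers times $(2\nu)^3/(1-2\nu)$. Bounding the remaining terms monomial by monomial, we obtain
\[
\begin{array}{c|cccc}
 &|I_0|\ge&|I-I_0|\le&|J_0|\ge&|J-J_0|\le\\ \hline
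|a|=0.3&0.54&0.37&1.48&1.06\\
|a|=0.5&2.4&1.4&9.6&7.2\\
a\in\mathcal A_2&40\text{ on }\partial\mathcal A_2&20&1800&1200
\end{array}
\]
By Rouch\'e's theorem, $I(a,N(a))$ has four zeros in each annulus. These account for all eight solutions. The table shows that $J\ne0$ on $\mathcal A_2$. On $\mathcal A_1$, our bound for $|J+188a^4|/|a|^4$ is a positive combination of powers of $|a|$, hence convex in $\log|a|$. By the table it is less than $188$ at both ends. So $J\ne0$ on $\mathcal A_1$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Property $\cO$ holds for homogeneous $X$ by \cite{CL}, and for $X^5$ by \cite{BFSS}. In the other cases we apply criterion \eqref{E:criterion}.

For $X^2$ and $X^3(n,k)$ we have $r_Z\le r$, so by Theorem \ref{thm:positive}, $\psi$ is the unique eigenpoint with maximal $|\kappa|$. The same is true for $X^4$ by Proposition \ref{prop:F4}, and for $X^1(n)$ with $n\le10$ by Lemma \ref{lem:small} and Proposition \ref{prop:large}. As $\psi$ is simple and $\kappa(\psi)>0$, Property $\cO$ holds in all these cases.

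For $X^1(n)$ with $n\ge11$, Theorem \ref{thm:positive} and Proposition \ref{prop:large} show that the unique eigenpoint with maximal $|\kappa|$ is $\varphi_*$. It is simple, and $\kappa(\varphi_*)$ has sign $(-1)^n$. So Property $\cO$ holds exactly when $n$ is even, and the eigenvalues of modulus $\delta_0$ are as stated. Finally, \eqref{E:star} gives $\delta_0=(n+2)|\kappa(\varphi_*)|^{1/(n+2)}\sim n^3/\pi^2$.
\end{proof}

\end{document}
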